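# Tiling digraphs with tournaments: a polynomial bound on the order and a Brooks-type refinement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Czygrinow, DeBiasio, Molla and Treglown proved that, for $r\ge4$ and large $n$ divisible by $r$, every $n$-vertex digraph of minimum degree at least $2(1-1/r)n-1$ can be partitioned into $r$-sets, each containing every tournament on $r$ vertices. Their proof needs $n$ to be of tower type in $r$. We show that $n\ge Cr^{34}$ suffices. For $r\ge15$ we also lower the degree bound by one, apart from two explicit obstructions. Finally, we prove a forest version of the theorem for all $n$ and $r$.

## 1. Introduction

Digraphs have no loops and at most one arc in each direction between two vertices. We write $\delta(D)$ for the minimum total degree. A *universal $r$-factor* of $D$ is a partition of $V(D)$ into $r$-sets, each spanning a subdigraph that contains every tournament on $r$ vertices.

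**Theorem A** (Czygrinow, DeBiasio, Molla, Treglown [5]). *For every $r\ge4$ there is $n_0(r)$ such that every digraph $D$ on $n\ge n_0(r)$ vertices with $r\mid n$ and $\delta(D)\ge2(1-1/r)n-1$ has a universal $r$-factor.*

The proof uses the regularity lemma, so it gives a tower-type $n_0(r)$. To my knowledge, Theorem A is the best previous result for arbitrary tournaments. For transitive tournaments the degree condition suffices for all $n$ [4], and recent refinements [1, 2] also concern the transitive case.

We improve both hypotheses of Theorem A.

**Theorem 1.** *There is an absolute constant $C$ such that the following holds. Let $r\ge15$ and $n=rk\ge Cr^{34}$, and let $D$ be an $n$-vertex digraph with*
$$\delta(D)\ge 2(1-1/r)n-2.$$
*Then $D$ has a universal $r$-factor, or one of the following holds:*

*(a) $D$ has an independent set of size $k+1$;*

*(b) $k$ is odd and $D$ has two disjoint $k$-sets with no arcs between them.*

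Neither exception can be dropped, by the examples $M_1$ and $M_3$ of [5]. Each forces a vertex of degree at most $2(1-1/r)n-2$. Using Theorem A for the finitely many values $4\le r\le14$, we obtain the following.

**Corollary 2.** *Theorem A holds with $n_0(r)=O(r^{34})$.*

Thus $r$ may grow as a fixed power of $n$.

We work in the complement. A *multigraph* is loopless and has multiplicities $\mu(xy)\in\{0,1,2\}$. A pair is *light* if $\mu=1$ and *heavy* if $\mu=2$. A heavy pair counts as a cycle. The *excess* of a forest is $\sum_K\max\{|K|-2,0\}$, summed over its components $K$. A partition is *equitable* if its part sizes differ by at most one.

Given $k$, call the following $2k$-regular multigraphs *exceptional*: the heavy $K_{k+1}$, the light $K_{2k+1}$ and, for odd $k$, the heavy $K_{k,k}$.

**Theorem 3.** *There is an absolute constant $C$ such that the following holds for $r\ge2$ and $k\ge Cr^{33}$. Every multigraph $H$ with $|H|\le rk$, $\Delta(H)\le2k$ and no exceptional component has an equitable partition into $k$ induced forests, each of excess at most $4$.*

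Applied to a graph with every edge doubled, Theorem 3 proves the Chen–Lih–Wu conjecture on equitable $k$-colourings of $n$-vertex graphs for $k\ge C'n^{33/34}$. The range $k\ge cn$, with $c$ fixed and $n$ large, was treated in [3].

We do not settle the conjecture of [4] that no lower bound on $n$ is needed in Theorem A. If the shape of the forests is unrestricted, however, we can remove the bound entirely.

**Theorem 4.** *For every $k\ge1$, every multigraph of maximum degree at most $2k-1$ has an equitable partition into $k$ induced forests.*

So for all $n$ and all $r\mid n$, the degree condition of Theorem A gives a partition into $r$-sets, each spanning a complete digraph minus an oriented forest. Theorem 4 was conjectured in [4]. For simple graphs it is the equitable vertex arboricity conjecture, recently proved by Niu and Zhang [13] and by Gao and Shan [9].

**Method.** Section 3 treats multigraphs with no large near-clique. Its local exchanges adapt those of [5, Sections 6–8], but a random greedy process driven by exact fractional tilings replaces the regularity lemma. We finish with the absorbing method of Rödl, Ruciński and Szemerédi, using absorbers as in [11] and a simple form of Montgomery's templates [12]. Section 4 removes near-cliques one at a time while preserving the exact degree bound. This avoids a hierarchy of constants whose length depends on $r$. Section 5 proves Theorem 4.

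## 2. Preliminaries

### Theorem 3 implies Theorem 1

Suppose that (a) and (b) fail. Define $H$ on $V(D)$ by letting $\mu(xy)$ be $2$ minus the number of arcs between $x$ and $y$. Then $\Delta(H)\le2k$, and every exceptional component is a light $K_{2k+1}$. Delete one edge from each such component and apply Theorem 3.

A forest contains at most three vertices of such a component, and contains three only if it contains both ends of the deleted edge. So one class meets the component in three vertices and the others meet it in two. Permute the vertices of the component so that this triple spans a transitive triangle of $D$.

Now let $W$ be a class, and orient each edge of $H[W]$ as the unique arc of $D$ on that pair. The components of the resulting oriented graph $F$ are trees or transitive triangles. Those with at least three vertices have orders $m_1,m_2,\dots$ satisfying $\sum(m_i-2)\le4$.

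El Sahili [7] proved that every tournament on $3m-3$ vertices contains every oriented tree on $m\ge2$ vertices. Also, every tournament on four vertices contains a transitive triangle. Since
$$\sum_{l<i}m_l+3m_i-3\le3\sum_{l\le i}(m_l-2)+3\le15,$$
these components can be embedded one after another in any $r$-vertex tournament $T$. Components of order at most two then embed trivially.

The inverse of this bijection embeds $T$ in $D[W]$, because every non-adjacent pair of $F$ carries both arcs in $D$. ∎

### Notation

We identify a vertex set with the multigraph it induces, and write $\deg x$ for the usual degree. For counting purposes put $\mu(xx)=2$ and
$$d(x,S)=\sum_{y\in S}\mu(xy).$$
Thus $d(x,V(H))=\deg x+2$, and $d(x,S)\le1$ implies $x\notin S$. For a function $w$ on vertices, $w(S)=\sum_{x\in S}w(x)$.

A set is *plain* if it has maximum degree at most one. A *tile* is a forest of excess at most two. Subsets of tiles are tiles. Adding a vertex $y$ with $d(y,S)\le1$ to a forest $S$ gives a forest and raises the excess by at most one.

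We use two facts about a plain set $M$.

**(P1)** If $d(y,M)\le1$, then either $M+y$ is plain, or replacing the neighbour of $y$ by $y$ gives a plain set with fewer edges.

**(P2)** Suppose that $x\ne y$, that $d(x,M),d(y,M)\le1$, and that
$$\mu(xy)<\max\{2-d(x,M),\,2-d(y,M)\}.$$
Then $M+x+y$ is a tile. To see this, add first the vertex with more edges to $M$.

**Lemma 5.** *Let $\kappa\ge0$ and $t\ge1$, and let $w\ge0$ be a vertex weighting with $\sum_y\mu(xy)w(y)\le2\kappa$ for every $x$ in its support. If the total weight exceeds $(t-1)\kappa$, then the support contains a plain $t$-set.*

*Proof.* Take a largest plain subset $M$ of the support, with as few edges as possible. If $|M|<t$, then $\sum_yw(y)d(y,M)\le2(t-1)\kappa$. So some $y$ in the support has $d(y,M)\le1$, and (P1) gives a contradiction. ∎

For $p\in\{1,2\}$, a pair of distinct vertices is *$p$-defective* if its multiplicity is less than $2/p$. With $k$ fixed, a set $Q$ is a *$\gamma$-clique* if, for some $p\in\{1,2\}$, it has at least $(p-\gamma)k$ vertices and at most $\gamma k^2$ $p$-defective pairs.

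## 3. Multigraphs without near-cliques

In Sections 3.1–3.3 we assume
$$s\ge2,\qquad 0<\gamma\le\tfrac1{100},\qquad k\ge100s/\gamma,\qquad \eta=10^{-8}\gamma s^{-3}.$$
The multigraph $H$ has vertex set $V$, maximum degree at most $2k$, and no $\gamma$-clique.

### 3.1. Useful pairs

Given $a:V\to\{0,1,2\}$, call a pair of distinct vertices $x,y$ *useful for $a$* if $a(x),a(y)>0$ and $\mu(xy)<\max\{a(x),a(y)\}$.

**Lemma 6.** *If $a(V)\ge(2-\gamma/10)k$, then at least $\gamma k^2/100$ unordered pairs are useful for $a$.*

*Proof.* Let $A_i=a^{-1}(i)$. If $|A_2|\le\gamma k/4$, then $|A_1|\ge(2-\gamma)k$, so $A_1$ has more than $\gamma k^2$ non-adjacent pairs. If $|A_1|\le\gamma k$, then $|A_2|\ge(1-\gamma)k$, so $A_2$ has more than $\gamma k^2$ non-heavy pairs. All these pairs are useful.

In the remaining case, each vertex of $A_2$ has at most $k$ heavy neighbours, so it lies in at least
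$$|A_1|+|A_2|-k-1\ge |A_1|/2-\gamma k/20-1\ge|A_1|/4$$
useful pairs. Both $A_1$ and $A_2$ have size at least $\gamma k/4$, and one has size at least $k/2$. So there are at least $|A_1||A_2|/8\ge\gamma k^2/64$ useful pairs. ∎

**Lemma 7.** *Let $U\subseteq V$ with $|U|\ge(s-\gamma/40)k$.*

*(i) $U$ contains a tile of size $s+1$.*

*(ii) If $s\ge3$ and $x_1,x_2\in V$ are distinct, there is an $(s-1)$-set $Y\subseteq U\setminus\{x_1,x_2\}$ such that $Y+x_1$ and $Y+x_2$ are tiles.*

*Proof.* For any $(s-1)$-set $M$, put $a(y)=\max\{0,2-d(y,M)\}$ on $U$ and $a=0$ elsewhere. Then
$$a(V)\ge2|U|-(s-1)(2k+2)\ge(2-\gamma/10)k.$$
By Lemma 6, two vertices of $U$ satisfy the inequalities in (P2). Taking $M\subseteq U$ plain, as Lemma 5 allows, proves (i).

For (ii), let $H^-$ be $H$ without the edges between $x_1$ and $x_2$. It suffices to find an $(s-1)$-set $M$ that is plain in $H^-$ and satisfies $\{x_1,x_2\}\subseteq M\subseteq U\cup\{x_1,x_2\}$. Such a set extends as above to a tile of $H^-$ of size $s+1$, from which we may delete either $x_i$.

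For $s=3$ take $M=\{x_1,x_2\}$. For $s\ge4$, let $U_0=\{y\in U:d(y,\{x_1,x_2\})=0\}$. Since $|U_0|\ge|U|-4k-2$, Lemma 5 gives a plain $(s-4)$-set $M_0\subseteq U_0$, which is empty if $s=4$. Choose $M_0$ with as few edges as possible.

As $(s-2)(2k+2)<2|U|$, some $y\in U$ has $d(y,M_0+x_1+x_2)\le1$. If $y$ were adjacent to a non-isolated vertex of $M_0$, then $y\in U_0$ and (P1) would contradict the choice of $M_0$. So $M=M_0+x_1+x_2+y$ is plain in $H^-$. ∎

### 3.2. Exact fractional tilings

For $v\in V$, put $a_v(x)=\mu(vx)$ for $x\ne v$, and $a_v(v)=0$.

**Lemma 8.** *Let $U\subseteq V$ with $|U|=sj$ and $j\ge1/\eta$. Suppose that every $v\in U$ satisfies the following.*

*(F1) $d(v,U)\le2(1+10\eta)j$.*

*(F2) Either $d(v,U)\le(2-\gamma/20)j$, or at least $\gamma j^2/100$ ordered pairs in $U$ are useful for $a_v$.*

*Then there is a random tile of size $s$ in $U$ that contains each vertex of $U$ with probability exactly $1/j$.*

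*Proof.* We seek nonnegative weights on tiles of size $s$ that cover each vertex with total weight one.

**Step 1: an almost perfect packing.** Choose nonnegative weights $f(T)$ on the plain $s$-subsets of $U$, covering each vertex with weight at most one. Maximise $\tau=\sum f(T)$, and subject to this minimise $\sum f(T)e(T)$, where $e(T)$ is the number of edges in $T$. Let $w(v)$ be the uncovered weight at $v$, so that $w(U)=s(j-\tau)$.

If $w(v)>0$ and $f(T)>0$, then $d(v,T)\ge2$. Otherwise apply (P1). If $T+v$ is plain, replace a small weight $\varepsilon$ on $T$ by weight $\varepsilon/s$ on each $s$-subset of $T+v$, which increases $\tau$. If not, the replacement in (P1) decreases the weighted number of edges.

Hence every $v$ with $w(v)>0$ satisfies $\sum_y\mu(vy)w(y)\le2(1+10\eta)j-2\tau$. The support of $w$ contains no plain $s$-set, so Lemma 5 gives $s(j-\tau)\le(s-1)(j-\tau+10\eta j)$. Therefore
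$$\tau\ge(1-10s\eta)j,\qquad w(U)\le10s^2\eta j.\tag{1}$$

**Step 2: local exchanges.** Let $T,T'$ be independent random sets with distribution $f/\tau$, and put $\beta=10^{-5}\gamma/s$. By (F1) and (1), every $x\in U$ satisfies
$$\mathbb E\,d(x,T)\le d(x,U)/\tau\le2+\beta.$$
Call $x$ *easy* if $\mathbb P(d(x,T)\le1)\ge\beta$. If $x$ is not easy, then $\mathbb P(d(x,T)\ge3)\le3\beta$, so
$$\mathbb P(d(x,T)\ne2)\le4\beta,\qquad \mathbb E\big[d(x,T)\mathbf 1_{d(x,T)\ne2}\big]\le9\beta.\tag{2}$$

Call $(T,T')$ *successful for $v$* if $T,T',\{v\}$ are disjoint and their union can be partitioned into tiles of size $s$ or $s+1$ together with at most one easy vertex.

*Claim. If $v$ is not easy, then $(T,T')$ is successful for $v$ with probability at least $\beta$.*

We have $d(v,U)\ge(2-2\beta)\tau>(2-\gamma/20)j$, so the second alternative of (F2) holds. Let $N$ count the pairs in $T\times T'$ that are useful for $a_v$. As $v$ has at most $3j$ neighbours in $U$,
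$$\mathbb EN\ge j^{-2}\big(\gamma j^2/100-6j\,w(U)\big)\ge\gamma/200.$$
Also $N\le d(v,T)d(v,T')$. By (2), outcomes in which one of these two factors differs from $2$ contribute at most $54\beta$ to $\mathbb EN$. Hence
$$\mathbb P\big(N>0,\ d(v,T)=d(v,T')=2\big)\ge(\gamma/200-54\beta)/4\ge\gamma/1000=100s\beta.$$

The sets $T,T',\{v\}$ fail to be disjoint with probability at most $(s+2)/\tau\le\beta$. By (2), with probability at least $1-8s\beta$, every non-easy $x\in T$ has $d(x,T')=2$ and every non-easy $x\in T'$ has $d(x,T)=2$. So all the favourable events hold together with probability at least $\beta$. We show that they imply success.

Let $(b,b')\in T\times T'$ be useful. The set $T-b+v$ is a tile, so we are done if $b$ is easy. Otherwise $d(b,T')=2$. We next find a neighbour $u\in T'$ of $b$ with
$$\mu(vu)<\max\{\mu(vb),\mu(ub)\}.\tag{3}$$

Any neighbour of $b$ in $T'$ that is not adjacent to $v$ will do, so suppose there is none. If $\mu(vb')=2$, this forces $\mu(bb')=2$, contrary to usefulness. Thus $v$ has two light neighbours in $T'$. If $b$ is heavily adjacent to one of them, take that one. Otherwise $\mu(bb')=1$, usefulness gives $\mu(vb)=2$, and we take $u=b'$.

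Now $T'-u+b$ is a tile. If $u$ is easy, use this tile, $T-b+v$ and $u$. Otherwise $d(u,T)=2$, and (3) and (P2) show that $(T-b)+u+v$ is a tile. This proves the claim.

**Step 3: covering the remaining weight.** For each non-easy $v$, distribute total weight $w(v)$ over its successful pairs in proportion to their probabilities, and perform the corresponding replacements. This takes at most $2w(v)f(T)/(\beta\tau)$ from the weight of any $T$. Afterwards only easy vertices have uncovered weight, say $w'$, and $w'(U)\le w(U)$.

For each easy $x$, distribute weight $w'(x)$ over the sets $T$ with $d(x,T)\le1$ in proportion to $f$, and replace these by $T+x$. This takes at most $w'(x)f(T)/(\beta\tau)$ from any $T$.

By (1), $3w(U)/(\beta\tau)<1$, so all weights stay nonnegative. Finally, replace weight $\lambda$ on a tile of size $s+1$ by weight $\lambda/s$ on each of its $s$-subsets. ∎

### 3.3. Exact tilings

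**Proposition 9.** *Suppose in addition that $s\ge3$, $k\ge2000s^8\eta^{-3}\log k$, $s$ divides $|V|$, and $(1-\eta)sk\le|V|\le sk$. Then $V$ can be partitioned into tiles of size $s$.*

*Proof.* Put $\ell=\lceil20s^2\eta^{-2}\log k\rceil$ and $m=30s^3\ell$.

**Step 1: absorbers.** Choose $F\subseteq V$ of size $sm$ uniformly at random. Each $d(v,F)$ has mean at most $2m+m/(10s)$. By Hoeffding's inequality for sampling without replacement, it exceeds its mean by $m/(10s)$ with probability at most $e^{-m/(200s^3)}<1/(sk)$. So we may fix $F$ with
$$d(v,F)\le2m+m/(5s)\quad\text{for all }v\in V.\tag{4}$$

Order $F$ linearly. Let $\mathcal E$ be the family of $s$-sets contained in $s+1$ consecutive vertices of $F$. For each $E=\{x_1,\dots,x_s\}\in\mathcal E$, use Lemma 7 to choose a tile $\{z_1,\dots,z_s\}$ and $(s-1)$-sets $Y_1,\dots,Y_s$ such that each $Y_i+x_i$ and $Y_i+z_i$ is a tile. Let $A_E=\bigcup_i(Y_i+z_i)$.

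We choose all these sets disjoint from each other and from $F$. This is possible because the total number of vertices involved is at most
$$sm+s^2|\mathcal E|\le2s^4m\le\eta sk.$$
Both $A_E$ and $A_E\cup E$ can be partitioned into tiles of size $s$.

Let $V_0$ be the set of remaining vertices. Then $|V_0|=sk_0$ for an integer $k_0$ with $(1-2\eta)k\le k_0\le k$.

**Step 2: tiling all but $s\ell$ vertices of $V_0$.** For $v,x\in V_0$, define functions $V_0\to[0,1]$ by
$$f_v(y)=\mu(vy)/2,\qquad f_{v,x}(y)=\mathbf 1[xy\text{ is useful for }a_v],\qquad g_v(y)=f_{v,y}(V_0)/(2k).$$
There are at most $k^3$ of them. Call $U\subseteq V_0$ of size $sj$ *typical* if each of these functions $f$ satisfies $|f(U)/j-f(V_0)/k_0|\le\eta$.

A typical set satisfies (F1), by considering $f_v$. If $\deg v<(2-\gamma/10)k$, it also satisfies the first alternative of (F2) at $v$.

Otherwise, Lemma 6 gives $\gamma k^2/50$ ordered pairs that are useful for $a_v$. At most $4\eta sk^2$ of them meet $V\setminus V_0$, so $g_v(V_0)\ge\gamma k/120$. Summing over the at most $3j$ neighbours $x$ of $v$ in $U$ gives
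$$\sum_{x\in U}f_{v,x}(U)\ge2j\,g_v(U)-3\eta j^2\ge(\gamma/60-5\eta)j^2\ge\gamma j^2/100.$$
So Lemma 8 applies to every typical set with $j\ge\ell$.

Start with $U_{k_0}=V_0$. While $j>\ell$ and $U_j$ is typical, remove a random tile $T$ given by Lemma 8 to obtain $U_{j-1}$. For each of our functions $f$, the quantity $X_j=f(U_j)/j$ satisfies
$$X_{j-1}-X_j=\frac{X_j-f(T)}{j-1}.$$
This increment has conditional mean zero and absolute value at most $s/(j-1)$. The squares of these bounds sum to at most $2s^2/\ell$.

Apply Azuma's inequality to the stopped martingales. The process stops at an atypical set with probability at most $2k^3e^{-\eta^2\ell/(4s^2)}<1$. Hence some outcome tiles all but $s\ell$ vertices of $V_0$.

**Step 3: the remaining vertices.** Add heavy edges between vertices of $F$ whose positions differ by at most $s$. Tiles of the enlarged multigraph are tiles of $H$. By (4), all $v$ now satisfy $d(v,F)\le2\kappa$, where $\kappa=m+m/(5s)$.

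Process the $s\ell$ uncovered vertices $v$ of $V_0$ in turn. Let $F'$ consist of the vertices of $F$ more than $s$ positions away from every vertex of $F$ already used. Then
$$|F'|\ge sm-3s^3\ell=sm-m/10>(s-1)\kappa.$$
More than $(s-3)\kappa$ vertices of $F'$ are non-adjacent to $v$, so by Lemma 5 they contain a plain $(s-2)$-set $M$. By averaging, some $y\in F'$ has $d(y,M+v)\le1$. Use the tile $M+v+y$.

At the end, the used vertices of $F$ are pairwise more than $s$ positions apart, and the number of unused ones is divisible by $s$. Split the unused vertices, in order, into groups of size $s$. Each group skips at most one used vertex, so it belongs to $\mathcal E$. Tile $A_E\cup E$ for these groups $E$, and tile $A_E$ for all other $E\in\mathcal E$. ∎

### 3.4. Arbitrary orders

**Lemma 10.** *Let $J$ be a graph of even order at most $3\delta$, with minimum degree at least $\delta$ and no perfect matching. Then $J$ has an independent set of size $\delta+2$, or it has exactly two components, both odd.*

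*Proof.* By Tutte's theorem, some $J-S$ has at least $|S|+2$ odd components. Each has at least $\delta-|S|+1$ vertices. If $1\le|S|\le\delta-1$, then
$$|J|\ge|S|+(|S|+2)(\delta-|S|+1)\ge3\delta+1,$$
which is impossible. The cases $|S|\ge\delta$ and $S=\emptyset$ give the two alternatives. ∎

For the rest of the proof of Theorem 3, put $\gamma=cr^{-2}$, where $c$ is a sufficiently small absolute constant. Let $k\ge Cr^{33}$, with $C$ sufficiently large in terms of $c$. Call $H$ *admissible* if $|H|\le rk$, $\Delta(H)\le2k$, and $H$ has no exceptional component.

**Proposition 11.** *An admissible multigraph $H$ with no $\gamma$-clique has an equitable partition into $k$ tiles.*

*Proof.* The case $|H|\le k$ is trivial. If $k<|H|\le2k$, add a disjoint heavy clique to reach order $2k$. Apply Lemma 10, with $\delta=k-1$, to the graph of non-heavy pairs. Either alternative would give an exceptional component of $H$. So there is a perfect matching, and it restricts to the required partition.

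Now let $|H|=sk+t>2k$, where $0\le t<k$. Put $\theta=10^{-8}\gamma r^{-3}$. We apply Proposition 9 with parameter $\gamma$ or $\theta/10$ and tile size at most $r$. In both cases $\eta=\Omega(r^{-8})$, so its hypothesis on $k$ only requires $k/\log k$ to exceed a constant times $r^{32}$. This holds.

*Case 1: $t\ge\theta k$.* Add a disjoint heavy $K_{k-t}$. Suppose the result has a $(\theta/10)$-clique. All pairs between its old and new vertices are defective, so the smaller of these two parts has at most $3\theta k/10$ vertices. The larger part has at least $(p-4\theta/10)k$ vertices. It is too large to lie in the added clique, so it is a $\gamma$-clique of $H$, a contradiction.

Proposition 9 therefore gives a partition into $k$ tiles of size $s+1$. Each contains at most one added vertex, so deleting these vertices leaves an equitable partition.

*Case 2: $t<\theta k$.* Use Lemma 7(i) to remove $t$ disjoint tiles of size $s+1$. If $s\ge3$, apply Proposition 9 to the remaining $s(k-t)$ vertices.

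If $s=2$, then $t\ge1$. Let $J$ be the graph of non-heavy pairs on the remaining $2(k-t)$ vertices. It has minimum degree at least $k-2t-1$, and we are done if it has a perfect matching. Otherwise, as $H$ has no $\gamma$-clique, Lemma 10 shows that $J$ has two components $A_1,A_2$. Both have size at least $k-2t$, and all pairs between them are heavy. Thus $\Delta(H[A_i])\le4t$.

Break up one removed triple and match its vertices, by non-heavy pairs, to three distinct vertices of $A_1\cup A_2$. Exactly one $A_i$ now has an odd number of unused vertices. Remove an independent triple from that one. By Dirac's theorem, what remains of each $A_i$ has a perfect matching in $J$. We obtain $t$ triples and $k-t$ pairs, as required. ∎

## 4. Removing near-cliques

The constants implicit in $O(\cdot)$ below are absolute and independent of $c$.

**Lemma 12.** *Let $H$ be admissible and contain a $\gamma$-clique. Then there are sets $Q\subseteq V(H)$ and $B\subseteq V(H)\setminus Q$, a set $P$ of new vertices, and an admissible multigraph $H'\supseteq H-Q$ on $(V(H)\setminus Q)\cup P$ with the following properties.*

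*(i) $|H'|\le|H|-k/2$ and $|P|+|B|=O(\gamma k)$. Vertices of $Q$ have degree at least $1.8k$ in $H$.*

*(ii) No vertex of $H-Q$ has larger degree in $H'$ than in $H$. Degrees of vertices in $B$ fall by at least $0.8k$. Vertices of $P$ have degree at most $0.7k$.*

*(iii) Every equitable partition of $H'$ into $k$ forests yields one of $H$. Each class $W'$ becomes a class $W$ with $W\setminus Q=W'\setminus P$, and its excess grows by at most $2|W'\cap P|+|W'\cap B|$.*

*Proof.* **Step 1: cleaning the clique.** Take a $\gamma$-clique $Q_0$ with parameter $p$. We may assume $|Q_0|\le pk$. Call two distinct vertices *joined* if they do not form a $p$-defective pair.

Counting $2/p$ edges for each joined pair in $Q_0$ already gives a degree sum of $2k|Q_0|-O(\gamma k^2)$. So $O(\gamma k^2)$ edges leave $Q_0$, and if $p=2$ then $Q_0$ contains $O(\gamma k^2)$ heavy pairs.

Let $Q$ be the set of all vertices joined to at least $0.9pk$ vertices of $Q_0$. Each vertex of $Q$ sends at least $1.8k$ edges to $Q_0$, and each vertex of $Q_0\setminus Q$ lies in at least $0.05k$ defective pairs of $Q_0$. Thus $|Q\triangle Q_0|=O(\gamma k)$, and the following hold.

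- $|Q|=pk+t$ with $|t|=O(\gamma k)$.
- $O(\gamma k^2)$ edges leave $Q$. If $p=2$, then $Q$ contains $O(\gamma k^2)$ heavy pairs.
- Each vertex of $Q$ lies in at most $0.11pk$ defective pairs of $Q$ and sends at most $0.21k$ edges out of $Q$. If $p=2$, it has at most $0.21k$ heavy neighbours.
- Each vertex outside $Q$ fails to be joined to at least $0.09pk$ vertices of $Q$.

Let $L$ be the set of vertices outside $Q$ with at least $k/(100r)$ edges to $Q$. Then $|L|=O(\gamma rk)$.

Let $B$ be the set of vertices outside $Q$ with fewer than $0.09k$ non-neighbours in $Q$. It is empty if $p=2$. Each vertex of $B$ has at least $0.9k$ edges to $Q$, so $B\subseteq L$ and $|B|=O(\gamma k)$.

**Step 2: constructing $H'$.** If $t>0$, we claim that $Q$ contains $t$ disjoint defective pairs. For $t=1$ this holds because $Q$ is not an exceptional component.

Let $t\ge2$. Each vertex is joined to at most $pk$ others, so each vertex of $Q$ lies in at least $t-1$ defective pairs of $Q$. Suppose a maximal family of disjoint defective pairs has at most $t-1$ members. Its vertices meet every defective pair, so
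$$(|Q|-2t)(t-1)\le2(t-1)\cdot0.11pk,$$
which is false. This proves the claim.

If $p=2$, add to each of these pairs a different further vertex of $Q$ that is heavily adjacent to neither member. For both values of $p$ we obtain $t$ disjoint *blocks*, each a forest on $p+1$ vertices. If $t\le0$, there are no blocks.

Delete $Q$. For each block $K$ add a vertex $z_K$, with $\mu(z_Kx)=\min\{2,d(x,K)\}$ for $x\in V(H)\setminus Q$. Let $P$ be the set of added vertices. Finally, make all pairs in $L\cup P$ heavy. This defines $H'$.

Since $c$ is small, $2|L\cup P|<k/(100r)$. Properties (i) and (ii) follow, and every vertex of $L\cup P$ has degree below $2k$ in $H'$. A $2k$-regular component of $H'$ therefore avoids $L\cup P$ and is a component of $H$. So $H'$ is admissible.

**Step 3: lifting a partition.** Take an equitable partition of $H'$ into $k$ forests. Each class has at most $r$ vertices, of which at most one lies in $L\cup P$.

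Replace each $z_K$ by $K$. Its class gains $p$ vertices and remains a forest, because both $K$ and the class with $K$ identified to one vertex are forests. Its excess grows by at most two.

Give each other class a quota of $p$ vertices from $Q$. If $t<0$, lower the quota to $p-1$ for the $|t|$ largest classes. The quotas sum to the number of unused vertices of $Q$, and meeting them gives an equitable partition.

For such a class $W'$, call $q\in Q$ *acceptable* if it has no edge to $W'$, or has exactly one and that edge ends in $B$. The vertex of $W'\cap L$, if there is one, permits at least $0.09k$ choices of $q$. The other vertices of $W'$ rule out at most $k/100$. So $W'$ has at least $0.07k$ acceptable vertices outside the blocks.

Only $O(\gamma k)$ of these classes send more than $k/10$ edges to $Q$. Fill their quotas first, greedily, with acceptable vertices. For a quota of two, choose a non-heavy pair. This is possible since in that case $Q$ has only $O(\gamma k^2)$ heavy pairs.

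Fill the remaining quotas in $p$ rounds. In each round, take the classes with unfilled quota, of which there are at least $0.99k$, and equally many unused vertices of $Q$. Allow $q$ to enter $W'$ if it has no neighbour in the original class and is not heavily adjacent to a vertex added to that class in the earlier round.

Each class excludes at most $0.31k$ vertices, and each vertex excludes at most $0.42k$ classes. Both numbers are less than half the size of a side, so Hall's theorem gives a perfect matching.

Filling a quota adds components of order at most two, or a single leaf at a vertex of $B$. This proves (iii). ∎

**Proof of Theorem 3.** While the current multigraph has a $\gamma$-clique, apply Lemma 12, *mark* the vertices of $P\cup B$, and make all pairs of marked vertices heavy. There are at most $2r$ steps, so at most $O(\gamma rk)\le k/100$ vertices are ever marked. The additional edges raise the degree of a marked vertex by at most $k/50$ in total.

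By (ii), a marked vertex always has degree at most $1.22k$. So admissibility is preserved, and by (i) a marked vertex never belongs to a later set $Q$. A vertex created in some $P$ always has degree at most $0.72k$, so it never belongs to a later $B$. Any other vertex belongs to at most two of the sets $B$.

By Proposition 11, the final multigraph has an equitable partition into $k$ tiles. It contains every marked vertex, and each tile contains at most one of them. Undo the reductions using (iii). The excess of each class starts at most two and grows by at most two in total. ∎

## 5. Proof of Theorem 4

We combine a cut, in the spirit of Lovász's decomposition theorem and of DeBiasio [6], with the accessible classes of Kierstead and Kostochka [10]. The cyclic switching and the choice of the class $W$ follow [8, 9, 13]. The new point is to leave about half of the colours unused, so that a single weighted count suffices.

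We prove by induction on $k$ that if $|H|\le sk$ and $\Delta(H)\le2k-1$, then $H$ has a partition into $k$ forests of size at most $s$. The theorem follows by first adding a disjoint heavy clique on fewer than $k$ vertices to make the order divisible by $k$. The case $k=1$ is trivial.

A *state* consists of:

- an integer $b$ with $\lfloor k/2\rfloor\le b<k$;
- a set $X$ with $\Delta(H[X])\le2b-1$;
- a partition of $V(H)\setminus X$ into $a=k-b$ forests of size at most $s$, called *classes*.

States exist. Put $k_1=\lfloor k/2\rfloor$ and $k_2=\lceil k/2\rceil$, and choose a partition $V_1,V_2$ maximising $\sum_i(2k_i|V_i|-e(V_i))$. Moving a single vertex shows that $\Delta(H[V_i])\le2k_i-1$. Some $V_i$ has size at most $sk_i$. Partition it by induction and let $X$ be the other part.

Choose a state with $b$ maximum, then $|X|$ minimum, then the number of edges inside classes minimum. If $|X|\le bs$, induction finishes the proof. So assume $|X|>bs$. Then some class $W_0$ has size less than $s$.

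**Accessibility.** A vertex $x\notin W$ is *movable* to a class $W$ if $W+x$ is a forest. If it is not movable, it sends at least two edges to $W$. Draw an arc $U\to W$ if some vertex of the class $U$ is movable to $W$.

No vertex of $X$ is movable to a class that has a path to $W_0$, since shifting vertices along that path would reduce $|X|$. It follows that every class has a path to $W_0$. Otherwise, add all classes without such a path to $X$. Each vertex of the enlarged set sends at least two edges to each remaining class, so we obtain a state with larger $b$.

**Choosing a class.** We find a class $W$ with two properties:

1. every other class has a path to $W_0$ avoiding $W$;
2. every non-isolated vertex of $W$ sends at least $a$ edges to $V(H)\setminus X$.

If $a=1$, take $W=W_0$. Otherwise, for a class $U$, let $\mathcal T_U$ be the family of other classes all of whose paths to $W_0$ contain $U$. Choose a minimal nonempty family $\mathcal T=\mathcal T_U$, noting that $\mathcal T_{W_0}\neq\emptyset$. For $W\in\mathcal T$ we have $\mathcal T_W\subseteq\mathcal T\setminus\{W\}$, so $\mathcal T_W$ is empty and property 1 holds. Moreover, all arcs from $W$ end in $\mathcal T\cup\{U\}$.

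Write $Y\Rightarrow Z$ if some non-isolated vertex of the class $Y$ has no neighbour in the class $Z$. This relation has no cycle and no arc into $W_0$, since moving the witnesses would reduce the number of edges inside classes. Choose $W\in\mathcal T$ with no $\Rightarrow$-arc into $\mathcal T$.

A non-isolated vertex of $W$ then has a neighbour in every class except possibly $U$. If $U=W_0$, it has a neighbour there too. If $U\ne W_0$, it sends at least two edges to $W_0$. This proves property 2.

**Counting.** Call $x\in W$ *free* if it is movable to another class. For $y\in X$, the set $W+y$ is not a forest. By property 1, neither is $W-x+y$ for any free $x$, since otherwise we could reduce $|X|$.

Ignore the light edges between $X$ and isolated vertices of $W$, as they lie on no cycle of any $W+y$. Weight each other edge between $X$ and a vertex $x\in W$ as follows, counting a heavy pair as two edges.

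| Type of $x$ | Weight of each edge | Maximum number of counted edges at $x$ |
|---|---|---|
| not free | $1/2$ | $2b$ |
| free and non-isolated | $1/3$ | $2k-1-a\le3b$ |
| free and isolated | $1/4$ | $2k-2\le4b$ |

In the first row, $x$ sends at least $2(a-1)$ edges to other classes. In addition, either it has an edge inside $W$ or its number of counted edges is even. The second row uses property 2, the third uses parity, and both use $a\le b+1$.

The total weight is at most $b|W|<|X|$. So some $y\in X$ has weight less than one, and hence at most three counted edges. It has at least two, because $W+y$ contains a cycle.

If it has two, one of them ends at a free vertex $x$. If it has three, one has weight $1/4$, so two of them end at the same free isolated vertex $x$. In either case $W-x+y$ contains at most one counted edge and is a forest. This contradiction completes the proof. ∎
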